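\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfc}{\mathsf{c}}
\numberwithin{equation}{section}

\begin{document}

\title{Constructive Matrix Theory for Higher Order Interaction:\\
the Optimal Pacman Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $p\ge2$ we find all the pacman domains on which the free energy of the
Hermitian matrix model with interaction $\lambda\Tr H^{2p}$ is analytic for
\emph{every size $N$}. Up to half-opening $\pi$ the radius can be infinite.
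Between $\pi$ and $(p+1)\pi/2$ the best radius is given by an explicit spiral, on
which zeros of the partition function accumulate. For larger openings no radius
works. Inside these limits we bound the free energy uniformly in $N$.
\end{abstract}

\section{Introduction}

Krajewski, Rivasseau and Sazonov \cite{KRS2}, building on \cite{Riv07,KRS1},
showed that the free energy of the Hermitian model with interaction
$\lambda\Tr H^{2p}$ is analytic and bounded, uniformly in $N$, for
$|\arg\lambda|<\pi-\epsilon$ and $0<|\lambda|<\eta$, where $\eta$ is small and
depends on $\epsilon>0$. We compute here the \emph{best possible} $\eta$ for each
$\epsilon$. Negative values of $\epsilon$, which take $\lambda$ to other sheets
of the logarithm, are included.\footnote{Our statements concern the free energy
itself. We do not claim that the tree expansion of \cite{KRS2} converges in the
larger domains. We treat neither real symmetric matrices nor the points behind
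the negative axis which belong to no zero-free pacman domain.}

The loop vertex representation has since been extended to sources \cite{Riv23}.
For the quartic interaction of complex matrices a cardioid domain was obtained in
\cite{GK}, and variational expansions for couplings of arbitrary modulus are
developed in \cite{Saz,Riv26}. The large $N$ phase diagram of the quartic
Hermitian model was found by David \cite{David} and analyzed in \cite{BT,BGM};
for $p=2$ our spiral is the curve of that diagram where two new cuts are born.
Large $N$ expansions for complex polynomial potentials are proved in \cite{GKL}
under a one-cut hypothesis. Asymptotic results of this kind exclude zeros only
for $N$ large enough, depending on $\lambda$. We need all $N$ and all $p$, up to
the boundary. An analogous question for the first Painlev\'e equation is
Dubrovin's conjecture, proved by other means in \cite{CHT}.

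Most of the work concerns $|\arg\lambda|>\pi$. There a zero of the partition
function gives a solution of the homogeneous Riemann--Hilbert problem for
orthogonal polynomials \cite{FIK}. We open a lens as in \cite{DKMVZ} and prove a
vanishing lemma. The reflection symmetry behind the usual vanishing lemmas
\cite{Zhou} is absent, and we replace it by an inequality between Fourier
transforms whose constants depend \emph{neither on $N$ nor on $p$}. For
$|\arg\lambda|\le\pi$ we use a maximum principle suggested by complex Langevin
dynamics \cite{Parisi} confined to a strip \cite{AGS}. When $N=1$, the absence of
zeros in the cut plane goes back to the work of Thorin and Bondesson on powers of
gamma variables \cite{Bon}.

\section{Hermitian Case}

Fix an integer $p\ge2$. The partition function and the free energy are
\begin{equation}
Z(\lambda,N):=\frac{\int dH\,e^{-N\Tr(H^2+\lambda H^{2p})}}{\int dH\,e^{-N\Tr H^2}},
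\qquad F(\lambda,N):=\frac1{N^2}\log Z(\lambda,N),
\end{equation}
where $H$ runs over $N$ by $N$ Hermitian matrices. The rescaling
$H\to\lambda^{-1/2p}H$ continues $Z$ to the Riemann surface of $\log\lambda$. We
write $\lambda=|\lambda|e^{-i\theta}$, and by complex conjugation we may assume
$\theta\ge0$. Up to a nonzero factor, $Z$ is the $N$ by $N$ Hankel determinant of
the weight $e^{-N(x^2+\lambda x^{2p})}$ on the line $e^{i\theta/2p}\mathbb R$.

Put
\[
c_p:=\frac{p}{2^p}\binom{2p}{p},\qquad \lambda_c:=\frac{(p-1)^{p-1}}{c_p\,p^p}.
\]
For $|\lambda|\le\lambda_c$ let $T=T(\lambda)$ be the Fuss--Catalan solution of
$T+c_p\lambda T^p=1$, with $T(0)=1$. We use the parameter
\begin{equation}\label{mu}
\mu:=(p-1)(T-1)=|\mu|e^{-i\vartheta},\qquad
\lambda=\frac{e^{-i\pi}\mu}{(p-1)c_pT^p},\qquad \theta=\pi+\vartheta+p\arg T .
\end{equation}
The Fuss--Catalan numbers are positive and $\mu=1$ at $\lambda=-\lambda_c$, so
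$|\mu|\le1$. The change of variables $x\to\sqrt{2T}\,x$ turns the potential into
\[
V(x):=2Tx^2-\mu I_\infty x^{2p},\qquad I_\infty:=\frac{2^p}{(p-1)c_p}.
\]
The contour can be any curve, symmetric under $x\to-x$, which ends along a ray in
the sector
\begin{equation}\label{sector}
\vartheta+\pi/2<2p\arg x<\vartheta+3\pi/2 .
\end{equation}

We need several coordinates, all real for $x>1$:
\[
x=\cosh\frac\xi2=-\coth v,\qquad y=x^2=e^s,\qquad
\zeta=\tanh\frac\xi2=\sqrt{1-1/y},\qquad \omega=\sinh\xi-\xi .
\]
They satisfy $e^v=\tanh(\xi/4)$ and
\begin{equation}\label{diffs}
d\omega=2\zeta\,dy=\sinh\xi\,ds=4(y-1)^{3/2}dv .
\end{equation}
The \emph{effective potential} of one eigenvalue is
\begin{equation}
\phi:=\omega-\mu D,\qquad D:=y^pI,\qquad
I:=\int_0^\omega y^{-p}d\omega=4\int_0^\zeta t^2(1-t^2)^{p-2}dt .
\end{equation}
Note that $I=I_\infty$ at $\zeta=1$. The name is justified by the identity, valid
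for $|x|>1$,
\begin{equation}\label{gfun}
V-\phi=\int_0^1\log\frac{(x+\sqrt{x^2-r})^2}{r}\;d\big(Tr+(1-T)r^p\big).
\end{equation}
Indeed, integrating by parts, the integral against $d(r^k)$ is
$\xi+2y^k\int_\zeta^1(1-t^2)^{k-1}dt$. This equals $2y-\omega$ for $k=1$ and
$(p-1)(I_\infty y^p-D)-\omega$ for $k=p$. We also have
\begin{equation}\label{Df}
D=D_2\,f(y),\qquad D_2:=\tfrac43x(x^2-1)^{3/2},\qquad
f(y):=3\int_0^1t^2\big(t^2+(1-t^2)y\big)^{p-2}dt,
\end{equation}
and, writing $D'$ for $dD/d\omega$,
\begin{equation}\label{Dprime}
D'=1+\frac{pD}{\sinh\xi}=1+\frac{2p}3(y-1)f(y).
\end{equation}

The \emph{Gaussian valley} is
$\cV:=\{\Re\xi>0,\ |\Im\xi|<\pi/2,\ \Re\omega\ge0\}$. The coordinate $\omega$
identifies it with the closed right half-plane minus the origin. For
$0<\vartheta<(p-1)\pi/2$ define
\begin{equation}\label{defM}
M(\vartheta):=\max\Big\{\frac{\Re\omega}{\Re\big(e^{-i\vartheta}D(\omega)\big)}\ :\
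\omega\in\cV,\ \arg D'(\omega)=\vartheta\Big\},
\end{equation}
where arguments are continued from the positive axis. Lemma \ref{spiral} shows
that \eqref{mu} maps the curve $\mu=M(\vartheta)e^{-i\vartheta}$ onto a
\emph{spiral}
\[
|\lambda|=\rho(\theta),\qquad \pi<\theta<(p+1)\pi/2,
\]
where $\rho$ decreases continuously from $\rho(\pi):=\lambda_c$ to $0$. On this
spiral a critical value of $\phi$ is purely imaginary. Set
\[
\cD:=\{|\theta|<\pi\}\ \cup\
\{\pi\le|\theta|<(p+1)\pi/2,\ |\lambda|<\rho(|\theta|)\}.
\]
We consider the pacman domains
\[
P(\epsilon,\eta):=\{0<|\lambda|<\eta,\ |\arg\lambda|<\pi-\epsilon\}
\]
for all real $\epsilon<\pi$ and all $0<\eta\le\infty$, and put
\[
\eta_{\max}(\epsilon):=
\begin{cases}
\infty & \text{if }\epsilon\ge0,\\
\rho(\pi-\epsilon) & \text{if }-(p-1)\pi/2<\epsilon<0,\\
0 & \text{if }\epsilon\le-(p-1)\pi/2 .
\end{cases}
\]
Constants written $O(1)$ may depend on $p$, $\epsilon$ and $\eta$, but not on $N$
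or $\lambda$.

\begin{theorem}\label{main}
The free energy is analytic in $P(\epsilon,\eta)$ for all $N\ge1$ if and only if
$\eta\le\eta_{\max}(\epsilon)$. More precisely:
\begin{enumerate}
\item[(i)] For every $N\ge1$, $Z(\lambda,N)$ has no zero in the closure of $\cD$.
\item[(ii)] If $\epsilon>0$ and $\eta=\infty$, or if $\epsilon<0$ and
$\eta<\eta_{\max}(\epsilon)$, then on $P(\epsilon,\eta)$
\begin{equation}\label{unif}
\Big|F(\lambda,N)+\tfrac12\log\big(1+|\lambda|^{1/p}\big)\Big|\le O(1).
\end{equation}
\item[(iii)] Every neighborhood of every point of the spiral contains a zero of
$Z(\cdot,N)$ for infinitely many $N$.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem \ref{main}}

Since $\rho$ is continuous and decreasing, the first assertion follows from (i)
and (iii). The case $\theta\le\pi$ of (i) is postponed to Section \ref{first}.

\subsection{The spiral}

We call \emph{vertical} the lines of $\cV$ on which $\Re\omega$ is constant, and
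\emph{radial} those on which $\arg y$ is constant. The following facts are proved
in Appendix \ref{appA}.

\begin{lemma}\label{valley}
In the part $\Im\omega\ge0$ of $\cV$ the following hold.
\begin{enumerate}
\item[(a)] $\arg\zeta$ and $\Im v$ lie in $[0,\pi/6]$, $\Re\sinh\xi>0$, and
$2\Im v\le\arg(y-1)<\pi/2-\arg\zeta$.
\item[(b)] $D'\ne0,1$ and $\Re(D''/D')>0$.
\item[(c)] $J:=D/D'$ satisfies $\Re J>0$, and $\Im J>0$ if $\Im\omega>0$.
\item[(d)] The oscillation of $\arg D$ on a radial line is at most $\pi/2$.
\end{enumerate}
\end{lemma}

Thus $\Re\omega$ increases outward on radial lines. On vertical lines $\arg y$,
$\arg D$ and $\arg D'$ increase upward. Since $\omega\sim2y$ at infinity,
$\arg y$ runs over $(-\pi/2,\pi/2)$ and $\arg D'$ tends to $(p-1)\pi/2$. The
positive function $G:=|D'|\Re J=\Re(De^{-i\arg D'})$ obeys
\begin{equation}\label{dG}
dG=|D'|\,\big(d\Re\omega+\Im J\;d\arg D'\big),
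\end{equation}
so it also increases on vertical lines above the real axis.

\begin{lemma}\label{spiral}
The maximum in \eqref{defM} is attained at a single point $\omega_\vartheta$, and
$\Re\omega_\vartheta>0$. For $\mu=M(\vartheta)e^{-i\vartheta}$ this is a critical
point of $\phi$, and $\chi:=\phi(\omega_\vartheta)\in i(0,\infty)$. The
corresponding $\lambda$ describe a curve $|\lambda|=\rho(\theta)$ with $\rho$
continuous and strictly decreasing from $\lambda_c$ to $0$ on
$(\pi,(p+1)\pi/2)$. For such $\theta$ and $|\lambda|\le\rho(\theta)$ one has
\begin{equation}\label{muregion}
0<\vartheta<(p-1)\pi/2,\qquad |\mu|\le M(\vartheta).
\end{equation}
\end{lemma}

\begin{proof}
Each vertical line $\Re\omega=a\ge0$ has exactly one point with
$\arg D'=\vartheta$. Let $g(a)>0$ be the value of $G$ there, so that
$M=\max a/g(a)$. By \eqref{dG}, $g'=|D'|$. By (b), $g''>0$, and $g'\to\infty$ as
$a\to\infty$. Hence the maximum is attained at the unique solution of $g=ag'$,
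which is positive and smooth in $\vartheta$. At this point $\Re J=a$ and
$M=1/|D'|$. So $\mu D'=1$, and $\chi=\omega_\vartheta-J$ is purely imaginary.

We have $g(a)\ge D(a)>a$, and $g(a)\to D(a)$ as $\vartheta\to0$. Also
$D(a)/a\to1$ as $a\to0$. So $M<1$, and $M\to1$ as $\vartheta\to0$. Then
$D'(\omega_\vartheta)\to1$, which by (b) forces $\omega_\vartheta\to0$ and
$\chi\to0$. As $\vartheta\to(p-1)\pi/2$, the point $\omega_\vartheta$ goes to
infinity and $M\to0$.

Let now $\mu$ vary freely and follow the critical point. Then
$d\chi=-D\,d\mu=-J\,d\log\mu$. From \eqref{Dprime} we get
$J=(1-\mu)\sinh\xi/p$, hence $\chi+\xi=\frac{p-1}pT\sinh\xi$. From \eqref{mu} we
get $d\log\lambda=\frac{1-\mu}{T}\,d\log\mu$. Therefore
\begin{equation}\label{dchi}
d\log\mu=-\frac{d\chi}{J},\qquad d\log\lambda=-(p-1)\frac{d\chi}{\chi+\xi}.
\end{equation}
On our curve the first relation gives $d\vartheta=\Re(1/J)\,d\Im\chi$. So
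$\Im\chi$ is increasing and positive, and $\chi+\xi$ lies in the open first
quadrant. By the second relation $|\lambda|$ strictly decreases and $\theta$
strictly increases. The limits follow from \eqref{mu}. As the curve stays in
$|\lambda|<\lambda_c$ and ends at $\mu=0$, the number $T=1+\mu/(p-1)$ is the
Fuss--Catalan branch all along it.

Finally fix $\theta$ and increase $|\lambda|$ from $0$. At first
\eqref{muregion} holds strictly. One cannot reach $\vartheta=0$, which would give
$\theta=\pi$, and one reaches $|\mu|=M(\vartheta)$ only on the spiral.
\end{proof}

\subsection{The contours}

\begin{lemma}\label{tail}
Fix $\vartheta$ and put $a=\Re\omega_\vartheta$. For small $\delta>0$ there are
radial half-lines $L_+$ and $L_-$, starting on $\Re\omega=a$ above and below
$\omega_\vartheta$, such that
\begin{equation}\label{channel}
\pi/2+\delta\le\pm(\arg D-\vartheta)\le\pi+\delta\quad\text{on }L_\pm .
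\end{equation}
\begin{enumerate}
\item[(a)] Call \emph{tail} the path which follows $0\le\omega\le a$, then
$\Re\omega=a$, then $L_+$. If $|\mu|\le M(\vartheta)$, then $\Re\phi\ge0$ on the
tail.
\item[(b)] Let $\gamma$ consist of $L_-$, $L_+$ and the vertical segment joining
them. If $|\mu|=M(\vartheta)$, then $\Re\phi>0$ on $\gamma$ except at
$\omega_\vartheta$, where it has a nondegenerate minimum.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the infimum of $\arg D=p\arg y+\arg I$ over a radial half-line starting
on $\Re\omega=a$. It is continuous in $\arg y$ and tends to $\pm p\pi/2$ as
$\arg y\to\pm\pi/2$. So it takes the values $\vartheta+\pi/2+\delta$ and
$\vartheta-\pi-\delta$. Lemma \ref{valley}(d) gives \eqref{channel}. The point
$\omega_\vartheta$ lies between the two starting points because
$|\arg J|<\pi/2$.

On $L_\pm$ we have $\Re(\mu D)<0$, so $\Re\phi>0$. On a vertical line the
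critical points of $\Re(e^{-i\vartheta}D)$ are the points where
$\arg D'=\vartheta+k\pi$, and the critical values are $(-1)^kG$.

On the vertical part of the tail, $\arg D'\le\arg D<\vartheta+2\pi$. Positive
critical values thus occur only at or below $\omega_\vartheta$, and they are at
most $G(\omega_\vartheta)=a/M$. The value at $\omega=a$ is at most
$D(a)=G(a)\le a/M$. Hence $\Re\phi\ge0$ on this part. On $[0,a]$ the convexity of
$D$ gives $|\mu|D\le\omega$. This proves (a).

On the vertical part of $\gamma$ we have $|\arg D'-\vartheta|<2\pi$. So
$\omega_\vartheta$ gives the only positive critical value. The second derivative
of $\Re\phi$ there is $\Re(D''/D')>0$. This proves (b).
\end{proof}

The tail ends in the sector \eqref{sector}. We take as contour $\Gamma$ the union
of $[-1,1]$, the tail and its image under $x\to-x$. In the plane of
$v=u+i\alpha$ the two tails form a curve $\Gamma_0$ from $-\infty$ to $+\infty$.
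It is symmetric under $v\to-v$ and passes through $v=0$, which is $x=\infty$.

\begin{lemma}\label{schur}
Let $W(k):=\cosh(2\pi k/3)$ and $K:=1.49$. For all $\sfa$ and $g$,
\begin{align*}
\int_{\Gamma_0}\Big|\int_{\mathbb R}\sfa(k)e^{ikv}\frac{dk}{2\pi}\Big|^2|dv|
&\le K\int_{\mathbb R}W|\sfa|^2\frac{dk}{2\pi},\\
\int_{\mathbb R}\Big|\int_{\Gamma_0}g(v)e^{-ikv}dv\Big|^2\frac{dk}{2\pi W}
&\le K\int_{\Gamma_0}|g|^2|dv| .
\end{align*}
\end{lemma}

\begin{proof}
By Schur's test it suffices to show that
$\int_{\Gamma_0}|\kappa(v,v')|\,|dv'|\le K$ for $v\in\Gamma_0$, where
\[
\kappa(v,v'):=\int\frac{e^{ik(v-\bar v')}}{W(k)}\frac{dk}{2\pi}
=\frac{3}{4\pi\cosh\frac34(v-\bar v')} .
\]
Let $\beta$ be the angle of the tangent to the tail in the $v$ plane. By
\eqref{diffs} its values on the three pieces are
\[
0,\qquad \tfrac\pi2-\tfrac32\arg(y-1),\qquad -\tfrac12\arg(y-1)-\arg\zeta .
\]
Lemma \ref{valley}(a) gives $0\le\alpha\le\pi/6$ and
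$-\pi/3\le\beta\le\pi/2-3\alpha$. On the second piece $\beta$ decreases, because
$d\log(y-1)/d\omega=1/(2\zeta(y-1))$ has positive real part. So $u$ is monotone,
and $\alpha$ first increases and then decreases to $0$. The excess length
$|dv|-du=\tan(|\beta|/2)\,|d\alpha|$ of one tail is therefore at most
\[
\int_0^{\pi/6}\tan\Big(\frac\pi4-\frac{3\alpha}2\Big)d\alpha+\frac\pi6\tan\frac\pi6
=\frac{\log2}3+\frac{\pi}{6\sqrt3}<0.534 .
\]
Now
\[
|\cosh\tfrac34(v-\bar v')|^2=\cosh^2\tfrac34(u-u')-\sin^2\tfrac34(\alpha+\alpha')
\ge\cosh^2\tfrac34(u-u')-\tfrac12 .
\]
Since $y-1=\sinh^{-2}v$ has positive real part, $|\alpha|\le|u|$ on $\Gamma_0$.
Hence the left side is at least $1$ when $v$ and $v'$ are on different tails.
Splitting $|dv'|$ into $du'$ and the excess, we find
\[
\int_{\Gamma_0}|\kappa|\,|dv'|\le
\frac2\pi\int_0^{\pi/2}\frac{dt}{\sqrt{1-\frac12\sin^2t}}
+0.534\,\frac{3(\sqrt2+1)}{4\pi}<1.181+0.308<K.\qedhere
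\]
\end{proof}

The \emph{lens} consists of the lines $\alpha=\pm\pi/3$. These are the two
circular arcs from $x=1$ to $x=-1$ through $\pm i/\sqrt3$. The next bound is
proved in Appendix \ref{appB}.

\begin{lemma}\label{lens}
If $|\lambda|\le\lambda_c$ and $N\ge1$, then $|3e^{N\phi}-1|\le2$ on the lens.
\end{lemma}

\subsection{Absence of zeros beyond the cut}

\begin{lemma}\label{vanish}
If $\pi<\theta<(p+1)\pi/2$ and $|\lambda|\le\rho(\theta)$, then
$Z(\lambda,N)\ne0$ for all $N\ge1$.
\end{lemma}

\begin{proof}
If the Hankel determinant vanishes, there is a polynomial $P\ne0$ of degree less
than $N$ with $\int_\Gamma P x^ke^{-NV}dx=0$ for $0\le k<N$. Put
\[
\psi_0:=Pe^{-NV/2},\qquad
\psi_\pm(x):=\frac{e^{NV(x)/2}}{2\pi i}\int_\Gamma\frac{P(t)e^{-NV(t)}}{t-x}\,dt ,
\]
with $x$ above $\Gamma$ for $\psi_+$ and below $\Gamma$ for $\psi_-$. By
deformation of the contour, $\psi_\pm$ are entire and $\psi_+-\psi_-=\psi_0$. By
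orthogonality, $\psi_\pm=O(x^{-N-1}e^{NV/2})$ on the corresponding side of
$\Gamma$. This holds up to $\Gamma$ itself, whose ends can be rotated slightly
inside \eqref{sector}.

In terms of $w=e^{\xi/2}=-\coth(v/2)$, the function $\sinh\xi-\mu D$ is a Laurent
polynomial which is odd under $w\to1/w$. Hence $e^{N\phi/2}$ is single valued and
holomorphic for $v\notin i\pi\mathbb Z$, and $v\to v+i\pi$ inverts it. With
$m:=e^{-N\phi}$, the functions $u_j(v):=\psi_j\,e^{-N\phi/2}/\sinh v$ therefore
satisfy
\[
u_j(v)=-m(v)\,u_j(v\pm i\pi),
\]
and they decay like $e^{-|u|}$. Set
\[
A(v):=u_0(v+i\pi),\qquad B:=u_+,\qquad C:=-u_- .
\]
By \eqref{gfun}, $e^{N\phi/2}$ is asymptotic to a nonzero multiple of
$x^{-N}e^{NV/2}$ as $v\to0$. So $A$ is bounded near $0$, hence holomorphic in
$|\alpha|<\pi$. Likewise $B$ is bounded near $0$ above $\Gamma_0$, and $C$ is
bounded near $0$ below $\Gamma_0$. The relation $B+C=u_0$ can be written in three
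ways:
\begin{align}
B(v)+C(v)&=-m(v)A(v) && (v\in\Gamma_0),\label{j0}\\
B(v)-A(v-i\pi)&=m(v)\,C(v-i\pi) && (\alpha=2\pi/3),\label{j1}\\
C(v)-A(v+i\pi)&=m(v)\,B(v+i\pi) && (\alpha=-2\pi/3).\label{j2}
\end{align}
In \eqref{j0} we have $|m|\le1$ by Lemmas \ref{spiral} and \ref{tail}. In
\eqref{j1} and \eqref{j2}, $m(v)$ is a value of $e^{N\phi}$ on the lens, so
$3|m|^2-2\Re m-1\le0$.

Let $\sfa,\sfb,\sfc$ be the transforms $\int(\cdot)\,e^{-ikv}dv$ of $A,B,C$ along
$\Gamma_0$. The path can be moved up for $B$, down for $C$, and both ways for
$A$. Put $q:=e^{-\pi k/3}$, so that $W=(q^2+q^{-2})/2$. The Fourier transforms in
$u$ of the left sides of \eqref{j1}--\eqref{j2}, and of the factors multiplying
$m$, are
\[
X_+=q^2\sfb-q^{-1}\sfa,\quad Y_+=q^{-1}\sfc,\qquad
X_-=q^{-2}\sfc-q\,\sfa,\quad Y_-=q\,\sfb .
\]
Plancherel's theorem gives
\begin{equation}\label{Qneg}
\int\mathcal Q\,dk\le0,\qquad
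\mathcal Q:=\sum_\pm\big(3|X_\pm|^2-2\Re X_\pm\bar Y_\pm-|Y_\pm|^2\big).
\end{equation}
We claim that for every $k$
\begin{equation}\label{Qpos}
\mathcal Q-3W|\sfa|^2+\frac4{3W}|\sfb+\sfc|^2\ge0 .
\end{equation}
Expanding,
\begin{align*}
\mathcal Q={}&6W|\sfa|^2+2\Re\bar\sfa\big[(q^2-3q)\sfb+(q^{-2}-3q^{-1})\sfc\big]\\
&+(3q^4-q^2)|\sfb|^2+(3q^{-4}-q^{-2})|\sfc|^2-2(q+q^{-1})\Re\sfb\bar\sfc .
\end{align*}
Minimize the left side of \eqref{Qpos} over $\sfa$ and multiply by $6W$. With
$\sigma=q+q^{-1}$ and $\tau=q-q^{-1}$, the result is
\[
(12+7\sigma\tau^2+2\sigma^2\tau)q^3|\sfb|^2
+(12+7\sigma\tau^2-2\sigma^2\tau)q^{-3}|\sfc|^2
-2(12+3\sigma\tau^2)\Re\sfb\bar\sfc .
\]
As a form in $(q^{3/2}\sfb,q^{-3/2}\sfc)$ it has positive trace. Its determinant
is $4\sigma\tau^2(9\sigma^3-40\sigma+24)$, which is nonnegative because
$\sigma\ge2$. This proves \eqref{Qpos}.

By \eqref{j0}, $\sfb+\sfc=-\int_{\Gamma_0}mAe^{-ikv}dv$. Combining \eqref{Qneg},
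\eqref{Qpos} and Lemma \ref{schur},
\[
\int W|\sfa|^2\frac{dk}{2\pi}\le\frac49\int|\sfb+\sfc|^2\frac{dk}{2\pi W}
\le\frac{4K}9\int_{\Gamma_0}|A|^2|dv|
\le\frac{4K^2}9\int W|\sfa|^2\frac{dk}{2\pi}.
\]
These integrals are finite and $K<3/2$. Hence $\sfa=0$ and $P=0$, a
contradiction.
\end{proof}

Together with Lemma \ref{cutplane} below, this proves (i).

\subsection{The uniform bound}

For $|\theta|<(p+1)\pi/2$ rotate $H\to e^{i\varphi/2}H$ with
$\varphi=\theta/(p+1)$. The real part of the action becomes
$N\cos\varphi\,\Tr(H^2+|\lambda|H^{2p})$. Since
$|\lambda|x^{2p}\ge|\lambda|^{1/p}x^2-1$,
\begin{equation}\label{upper}
N^{-2}\log|Z|\le1-\tfrac12\log\cos\varphi-\tfrac12\log(1+|\lambda|^{1/p}).
\end{equation}
For $\lambda>0$ apply Jensen's inequality to the Gaussian weight
$e^{-N(1+\lambda^{1/p})\Tr H^2}$. Under this weight the mean of
$\lambda\Tr H^{2p}$ is at most $O(1)N$. This gives the matching lower bound, so
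\eqref{unif} holds on the positive axis.

Now let $\lambda$ be as in (ii). In the variable $\log\lambda$, the segment from
$\log|\lambda|$ to $\log\lambda$ has bounded length. It has a neighborhood of
fixed width which lies in $\cD$ and on which $\cos\varphi$ is bounded below.
Consider there $F$ plus the constant $\frac12\log(1+|\lambda|^{1/p})$. This
function is holomorphic by (i), its real part is bounded above by \eqref{upper},
and it is bounded at the initial point. The Borel--Carath\'eodory inequality,
applied along a chain of boundedly many discs, proves (ii).

\subsection{Zeros near the spiral}

We use the following results on the genus expansion. There is $\eta_0>0$ such
that, for every $k$,
\begin{equation}\label{genus}
F(\lambda,N)=\sum_{g=0}^kN^{-2g}F_g(\lambda)+O(N^{-2k-2})
\end{equation}
uniformly for $0<\lambda\le\eta_0$ \cite[Theorem 1.1]{EM}. Moreover
$F_0-\frac12\log T$ is a polynomial in $T$, $F_1=-\frac1{12}\log(1-\mu)$, and for
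$g\ge2$ the function $F_g$ is a polynomial in $T$ divided by a power of $1-\mu$
\cite{Erc}. In particular every $F_g$ is analytic in $|\lambda|<\lambda_c$.
Finally
$\frac{d^2}{dt^2}[t^2F_0(\lambda t^{p-1})]=\log T(\lambda t^{p-1})$ \cite{BIZ}.

Suppose that (iii) fails at a point $\lambda_*$ of the spiral. Then $Z$ has no
zero near $\lambda_*$ for large $N$. Fix $\lambda=(1+\delta')\lambda_*$, with
$\delta'>0$ small. Let $\tilde\lambda$ be obtained from $\lambda$ by replacing
$\theta$ with $\theta-2\pi$. It lies in $\cD$, since $|\theta-2\pi|<\theta$. The
two couplings have the same $T$, $V$ and $\phi$, but different contours $\Gamma$
and $\tilde\Gamma$.

\begin{lemma}\label{ops}
Under this assumption, for large $N$ the monic orthogonal polynomial $P_N$ of the
weight $e^{-NV}$ on $\Gamma$ exists. Let $h_N:=\int_\Gamma P_N^2e^{-NV}dx$. Then
$N^{-1}\log|h_N|$ converges and, for suitable branches,
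\[
N^{-1}\log(P_N^2/h_N)\longrightarrow V-\phi
\]
uniformly on $|x|\ge r$, for every $r>1$. The same holds, with the same limits,
for the polynomial $\tilde P_N$ and the norm $\tilde h_N$ on $\tilde\Gamma$.
\end{lemma}

\begin{proof}
Consider the ray from $0$ to a point slightly beyond $\lambda$. In the variable
$\log\lambda$, its points can be joined to $(0,\eta_0)$ by paths of bounded length
having zero-free neighborhoods of fixed width, inside a disc of radius less than
$\lambda_c$. As in the proof of (ii), $F$ is uniformly bounded on these
neighborhoods. By the two-constants theorem the remainder in \eqref{genus} is
$O(N^{-(2k+2)\varpi})$ on the ray, with $\varpi>0$ independent of $k$. Since $k$
is arbitrary, \eqref{genus} itself holds uniformly on the ray.

The Hankel determinant $\Delta_n$ of size $n$ of $e^{-N(x^2+\lambda x^{2p})}$ is
its Gaussian value times $Z(\lambda(n/N)^{p-1},n)$. For large $N$ it is nonzero
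for all $n\le N+1$. The recurrence $P_{n+1}=xP_n-R_nP_{n-1}$ has
$R_n=\Delta_{n+1}\Delta_{n-1}/\Delta_n^2$, which equals $n/2N$ in the Gaussian
case. Take second differences in \eqref{genus} with $k=1$, and rescale $x$. This
gives
\[
R_n=\tfrac14\,\varrho(n/N)\,e^{O(n^{-2})}\quad(1\le n\le N),\qquad
\varrho(t):=\frac{t\,T(\lambda t^{p-1})}{T(\lambda)} .
\]
Here $T\varrho+(1-T)\varrho^p=t$. Also $d\log\varrho/d\log t$ is the value of
$1/(1-\mu)$ at the coupling $\lambda t^{p-1}$, which has positive real part. So
$|\varrho|\le1$ on $[0,1]$.

For $|x|\ge r$ and large $N$, the maps $z\mapsto x-R_n/z$ are then uniform
contractions of the disc $|z-x|\le|x|/2$. Hence $P_{n+1}/P_n$ tends to the fixed
point $\frac12(x+\sqrt{x^2-\varrho(t)})$ as $n/N\to t$. Moreover
$h_N=h_0R_1\cdots R_N$ with $|h_0|=e^{o(N)}$. Summing logarithms gives the
integral \eqref{gfun}. The argument for $\tilde\lambda$ is identical.
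\end{proof}

By orthogonality, $h_N$ and $\tilde h_N$ are the integrals of the same even
function $P_N\tilde P_Ne^{-NV}$ over $\Gamma$ and $\tilde\Gamma$. Let $\gamma$ be
the contour of Lemma \ref{tail}(b) for $\lambda_*$. It stays away from the disc
$|x|\le1$, and by \eqref{channel} it joins the final sector of $\tilde\Gamma$ to
that of $\Gamma$. Thus
\begin{equation}\label{inst}
\frac{h_N-\tilde h_N}{(h_N\tilde h_N)^{1/2}}
=2\int_\gamma\frac{P_N\tilde P_N\,e^{-NV}}{(h_N\tilde h_N)^{1/2}}\,dx
=2\int_\gamma e^{-N\phi_N}dx ,
\end{equation}
where $\phi_N$ is holomorphic and $\phi_N-\phi\to0$ uniformly near $\gamma$. The
modulus of the left side is at most $e^{o(N)}$.

On the other hand \eqref{dchi} and $\Re(\chi+\xi)>0$ show that the critical value
at $\lambda$ has $\Re\chi<0$. For small $\delta'$, $\Re\phi$ is still positive on
$\gamma$ outside a small disc around $\omega_\vartheta$, and it grows at
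infinity. By Lemma \ref{tail}(b), $\gamma$ crosses this disc from one valley of
the saddle to the opposite one. We deform it inside the disc through the
nondegenerate critical point of $\phi_N$. The saddle point method then gives the
modulus $e^{-N\Re\chi+o(N)}$ for the right side of \eqref{inst}, which is
exponentially large. This contradiction proves (iii).

\section{The first sheet}\label{first}

It remains to prove the following lemma. The notation of this section is
independent of the previous one.

\begin{lemma}\label{cutplane}
If $|\theta|\le\pi$, then $Z(\lambda,N)\ne0$ for all $|\lambda|>0$ and $N\ge1$.
\end{lemma}

\begin{proof}
The weight is even, so the Hankel determinant is the product of its even and odd
blocks. Put $Nx^2=e^w$ and absorb $N^{1-p}$ into $\lambda$. Each block is a
nonzero multiple of $\ell(1)$, where
\begin{gather*}
\ell(f):=\int_{(\mathbb R+i\theta/p)^n}f(w)\prod_{i<j}\sinh^2\frac{w_i-w_j}2\,
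\prod_ie^{-U(w_i)}dw_i,\\
U(w):=e^w+\lambda e^{pw}-(n-1+\kappa)w,
\end{gather*}
$n$ is the size of the block and $\kappa\in\{\frac12,\frac32\}$. Assume first
that $0<\theta<\pi$. Let $S_0$ be the strip $0\le\Im w\le\theta/p$, and $S$ its
open $\delta$-neighborhood, with $\theta+2p\delta<\pi$. Let $\mathcal A$ be the
space of bounded symmetric holomorphic functions on $S^n$, with the supremum
norm. We shall prove that
\begin{equation}\label{state}
|\ell(f)|\le|\ell(1)|\,\|f\|\qquad(f\in\mathcal A).
\end{equation}
Apply this to the symmetrizations of $e^{ik\cdot w}$, $k\in\mathbb R^n$. Their
norms are bounded uniformly in $\theta$, so the resulting inequalities persist at
$\theta=\pi$. If $\ell(1)$ were zero, the Fourier transform of the density would
vanish identically, which is absurd. So \eqref{state} implies the lemma.

Integration by parts gives $\ell(Lf)=0$ for
\[
L:=L_0-\sum_iU'(w_i)\partial_i,\qquad
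L_0:=\sum_i\partial_i^2+\sum_{i<j}\coth\frac{w_i-w_j}2\,(\partial_i-\partial_j).
\]
Inequality \eqref{state} follows from the next two steps.

\medskip\noindent
\emph{Step 1: for each $f\in\mathcal A$ there is $h\in\mathcal A$ with $Lh=0$,
$\|h\|\le\|f\|$ and $\ell(h)=\ell(f)$.}
Let $\Xi$ be uniformly distributed over the $n$ by $n$ Hermitian matrices with
$\Tr\Xi^2=2n^2$, and let $Y=\operatorname{diag}(e^{w_i})$. Every eigenvalue of
$e^{\tau\Xi}Y$ has the form
$\langle e,Ye\rangle/\langle e,e^{-\tau\Xi}e\rangle$. So for real $\tau$ it lies
in the convex sector $e^S$, and a small $\Im\tau$ widens the sector by only
$O(|\Im\tau|)$. For distinct $w_i$, perturbation theory gives the logarithms of
the eigenvalues as
\[
w_i(\tau)=w_i+\tau\Xi_{ii}
+\frac{\tau^2}2\sum_{j\ne i}|\Xi_{ij}|^2\coth\frac{w_i-w_j}2+O(\tau^3).
\]
By the symmetry of $f$, the mean $\mathbb Ef(w(\tau))$ is holomorphic in
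$(w,\tau)$. It is also even in $\tau$. Hence
$\mathcal N_tf(w):=\mathbb Ef(w(\sqrt t))$ defines a contraction of
$\mathcal A$. By Cauchy's estimates,
$\mathcal N_tf=f+tL_0f+O(t^2\|f\|)$ uniformly on a fixed neighborhood of $S_0^n$.

Next compose the three maps
\[
e^{-w}\mapsto e^{-w}+t,\qquad e^{-pw}\mapsto e^{-pw}+p^2\lambda t,\qquad
w\mapsto w+(n-1+\kappa)t .
\]
By convexity of the sectors involved, each of them sends $S$ into $S$ and $S_0$
into $S_0$. Their composition is
$\Phi_t(w)=w-tU'(w)+O(t^2(1+|e^{2pw}|))$, and we let it act on every coordinate.
Then $\mathcal P_tf:=(\mathcal N_tf)\circ\Phi_t$ is a contraction of
$\mathcal A$, and on $S_0^n$
\[
\mathcal P_tf=f+tLf+O\Big(t^2\|f\|\big(1+\textstyle\sum_i|e^{2pw_i}|\big)\Big).
\]
In particular $\ell(\mathcal P_tf)=\ell(f)+O(t^2\|f\|)$. Put
$h_t:=k^{-1}\sum_{j<k}\mathcal P_t^jf$ with $k=\lfloor t^{-3/2}\rfloor$. Then
$\|\mathcal P_th_t-h_t\|=o(t)$ and $\ell(h_t)\to\ell(f)$ as $t\to0$. By Montel's
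theorem $h_t$ has a limit point $h$, which has the required properties.

\medskip\noindent
\emph{Step 2: if $h\in\mathcal A$ and $Lh=0$, then $h$ is constant.}
Let $g$ be symmetric and holomorphic on $S^n$, and suppose that $\Re g$ attains
its maximum over $S_0^n$ at $w$. Second derivatives of $\Re g$ in real directions
are nonpositive there. Also $\partial_ig=-it_i$, where $t_i\ge0$ if $w_i$ is on
the upper edge of $S_0$, $t_i\le0$ if it is on the lower edge, and $t_i=0$
otherwise. On the upper edge $\Im U'(w_i)>0$ and
$\Im\coth\frac{w_i-w_j}2\le0$. On the lower edge both signs are reversed. If
$w_i=w_j$, the corresponding term of $L_0g$ is $(\partial_i-\partial_j)^2g$.
Therefore
\begin{equation}\label{maxp}
\Re Lg(w)\le0,\quad\text{with equality only if }\nabla g(w)=0 .
\end{equation}

Let $\Psi:=\sum_i\psi(w_i)$, where
$\psi(w):=e^{i\theta/2+\sigma w}+e^{-\sigma w}$ and $\sigma>0$ is small. Then
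$\Re\Psi\to+\infty$ at infinity in $S_0^n$. For $|\Im z|\le\pi/2$ the maximum
principle gives $|\coth(z/2)\tanh(\sigma z/2)|\le1$. Hence
\[
|L_0\Psi|\le\sigma(n-1+\sigma)\sum_i2\cosh(\sigma\Re w_i).
\]
As $\Re w\to+\infty$, $\Re(U'\psi')$ exceeds a positive multiple of
$e^{(p+\sigma)\Re w}$. As $\Re w\to-\infty$ we have
$U'\psi'\sim\sigma(n-1+\kappa)e^{-\sigma w}$. Since $\kappa>0$, it follows for
small $\sigma$ that $\Re L\Psi\to-\infty$ at infinity.

By \eqref{maxp}, for every $t>0$ the maximum of $\Re(h-t\Psi)$ over $S_0^n$ is
attained in the compact set $\{\Re L\Psi\ge0\}$. Letting $t\to0$, we see that
$\Re h$ attains its maximum over $S_0^n$. By \eqref{maxp} again, $\nabla h=0$ at
every maximum point. Hopf's lemma, applied to one variable after another, shows
that $h$ is constant.
\end{proof}

\appendix

\section{Appendix: the Gaussian valley}\label{appA}

We prove Lemma \ref{valley}. Write $\xi=\xi_1+i\xi_2$. The valley is given by
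$\cos\xi_2\ge\xi_1/\sinh\xi_1$. The function $\omega$ maps its interior properly
to the right half-plane and has no critical point there, so it is a coordinate.
From now on $\xi_2\ge0$.

\medskip\noindent\emph{Proof of (a).}
The inequalities $\sinh t/t\le e^{t^2/6}$ and $\cos t\le e^{-t^2/2}$ give
$\arg\xi\le\pi/6$. The formula
\[
\tan\arg\tanh(a+ib)=\sin2b/\sinh2a\le b/a
\]
then bounds $\arg\zeta$ and $\Im v$. Since $ds=\zeta\,d\xi$, it also gives
\begin{equation}\label{args}
0\le\arg s\le\pi/3 .
\end{equation}
Next, $\Re\sinh\xi\ge\xi_1>0$, and $y-1=\sinh^{-2}v$ gives
$\arg(y-1)\ge2\Im v$. Finally
\[
\Re\,2\zeta(y-1)=\sinh\xi_1\Big(\cos\xi_2-\frac2{\cosh\xi_1+\cos\xi_2}\Big)>0 .
\]
Indeed $t\coth t+t^2/\sinh^2t>2$, because
\[
t^2+\tfrac t2\sinh2t-2\sinh^2t=\sum_{k\ge3}\big(\tfrac k2-1\big)\frac{(2t)^{2k}}{(2k)!}.
\]
This proves (a). In particular $\Re y>1$. We also note that
\begin{equation}\label{bdry}
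\arg\sinh\xi\ge\pi/6\quad\text{when }\Re\omega=0,
\end{equation}
since there
$\tan^2\arg\sinh\xi=\coth^2\xi_1\,(\xi_1^{-2}\sinh^2\xi_1-1)\ge1/3$.

\medskip\noindent\emph{Proof of (b) and (d).}
By \eqref{Dprime}, $D'=\Pi(y)=\sum_{j<p}d_jy^j$ is a real polynomial, and
\[
2y(y-1)\Pi'=2p(y-1)\Pi-(2y-1)(\Pi-1).
\]
Comparing coefficients gives
\[
d_0=-\frac1{2p-1},\qquad d_1=\frac{2p}{(2p-1)(2p-3)},\qquad
d_j=\frac{2p-2j}{2p-2j-1}\,d_{j-1}\quad(2\le j<p).
\]
With $k:=1-d_0/d_1=2-\frac3{2p}$ we have
\[
(y-1)\Pi=d_{p-1}y^p-\sum_{j=2}^{p-1}(d_j-d_{j-1})y^j-d_1\big(1+k(y-1)\big).
\]
If $\Re y\ge1$ and $y\ne1$, then
$|1+k(y-1)|^2\le1+k^2(|y|^2-1)<|y|^{2p}$, because $1<k^2<p$. So the first term
dominates, and all the roots of $\Pi$ have real part less than $1$.

The sector $|\arg z|\le\arg(y-1)$ is stable under sums and inversion. A real root
$a$ contributes $1/(y-a)$ to $\Pi'/\Pi$, and a pair $a\pm ib$ contributes
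$2/(y-a+b^2/(y-a))$. Both lie in this sector. Hence, by (a),
$D''/D'=\Pi'/(2\zeta\Pi)$ has positive real part.

On the real axis $D'>1$. Off the real axis put $b=\arg y\in(0,\pi/2)$ and
distinguish two cases.

\emph{Case 1: $(p-1)b\le\pi$.} Since $d_j>0$ for $j\ge1$, we have $\Im D'>0$.
Thus $d\log D/ds=pD'/(D'-1)$ has negative imaginary part, and $\arg I$ decreases
to $0$ along the radial line. Now $I=\frac43\zeta^3y^{2-p}f(y)$, and $f$ has
positive coefficients and degree $p-2$. Hence
$0\le\arg I\le3\arg\zeta\le\pi/2$.

\emph{Case 2: $(p-1)b\ge\pi$.} Then $p\ge4$, and
$(p-1)|y-1|\ge(p-1)\sin b\ge2$. Integrating from infinity along the radial line,
we get $D'=\mathcal M-E$ and $I/I_\infty=1-(1+E)/\mathcal M$, where
\[
\mathcal M:=\frac{pI_\infty y^{p-1}}{2\zeta},\qquad
1+E:=p\int_0^\infty e^{-(p-1)r}\sqrt{1+\frac{1-e^{-r}}{y-1}}\;dr .
\]
The square root differs from $1$ by at most $r/(2|y-1|)$, so
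$|E|\le\frac1{p-1}+\frac p{4(p-1)}\le\frac23$. Also
\[
pI_\infty=\frac{p\sqrt\pi\,\Gamma(p-1)}{\Gamma(p+\frac12)}\ge\sqrt{\frac\pi{p-1}} .
\]
By \eqref{args}, $|\zeta|^2=|1-e^{-s}|\le2\Re s$ and
$t:=(p-1)\Re s\ge\pi/\sqrt3$. Therefore
$|\mathcal M|\ge e^t\sqrt{\pi/8t}>2.8$. It follows that $|D'|>2$ and
$|\arg I|<\pi/4$.

In both cases $D'\ne1$, and (d) holds.

\medskip\noindent\emph{Proof of (c).}
By \eqref{Dprime}, $J=p^{-1}(1-1/D')\sinh\xi$. The argument of $1-1/D'$ lies in
$(0,\pi)$ in Case 1 and in $(-\pi/6,\pi/6)$ in Case 2. So $\arg J$ is a bounded
harmonic function in the first quadrant of the $\omega$ plane. It vanishes on the
real axis, and by \eqref{bdry} it is positive on the imaginary axis. Hence it is
positive for $\Im\omega>0$.

On a vertical line $\Re\omega=a>0$ the function $G=|D'|\Re J$ starts from
$D(a)>0$. By the identity \eqref{dG} it increases as long as it is positive. Thus
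$0<\arg J<\pi/2$ above the real axis. By continuity $0<\arg J\le\pi/2$ on the
imaginary axis, and \eqref{dG} then gives $G>0$ there as well. \qed

\section{Appendix: the bound on the lens}\label{appB}

We prove Lemma \ref{lens}. For $-N\phi=a+ib$, the required inequality reads
\[
2\sinh a-\cosh a+1\ge1-\cos b .
\]
It holds if $a\ge\log3$. It also holds if $|b|\le a\tan\frac{3\pi}8$. Indeed, for
$0\le a\le\log3$ the left side is at least $a(2-a/2+0.28a^2)\ge1.77a$, while
$1-\cos b\le0.73|b|\le1.77a$. So it suffices to show that at each point of the
lens
\begin{equation}\label{alt}
|\arg(-\phi)|\le3\pi/8\qquad\text{or}\qquad\Re(-\phi)\ge\log3 .
\end{equation}
By evenness and complex conjugation we need only consider the quarter
\[
x=(2e^{i(\pi/6+\tau)}-i)/\sqrt3,\qquad 0\le\tau\le\pi/3 .
\]
With $\varsigma:=2\sin(\pi/6+\tau)-1\in[0,1]$, one finds
\begin{equation}\label{arc}
1-y=\tfrac43\varsigma\,e^{i(\tau-\pi/3)},\qquad |y|=1-\tfrac23\varsigma,\qquad
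-d\omega=\tfrac{16}3\sqrt\varsigma\,e^{3i\tau/2}d\tau .
\end{equation}

\medskip\noindent\emph{Reduction to $p=2$.}
Let $\cK$ be the convex hull of the point $1$ and the disc $|\nu|\le\sqrt3/2$. It
is stable under products. It contains every $\nu$ with $|1-\nu|\le2(1-|\nu|)$.
Indeed such a $\nu$ has $|\arg(1-\nu)|\le\pi/3$, and either lies in the disc or
has $|1-\nu|<1/2$. By \eqref{arc}, $y\in\cK$, and then $f(y)\in\cK$ by
\eqref{Df}.

We also have $\mu\in\cK$. To see this, put $r=|\mu|^2\le1$. The condition
$|\lambda|\le\lambda_c$ reads
\[
r^{1/p}\le\Big|1-\frac{1-\mu}p\Big|^2=1-\frac{1-r}p-\frac{p-1}{p^2}|1-\mu|^2 .
\]
Taylor's formula for $r^{1/p}$ at $r=1$ gives $|1-\mu|\le(1-r)/(\sqrt2\,r)$. This
is at most $2(1-|\mu|)$ when $r\ge3/4$.

Thus $\phi=\omega-\nu D_2$ with $\nu=\mu f(y)\in\cK$. Each alternative in
\eqref{alt} is a convex condition on $\nu$. It is enough to check it for $\nu=1$
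and for $|\nu|\le\sqrt3/2$.

\medskip\noindent\emph{For $\tau\le\pi/4$ the first alternative holds.}
If $\nu=1$, then $-\phi=\frac43\int(1-y)(-d\omega)$. The integrand has argument
$5\tau/2-\pi/3\in[-\pi/3,7\pi/24]$, which is enough.

If $|\nu|\le\sqrt3/2$, we need
$\Re(-e^{\pm i\pi/8}\omega)\ge\frac{\sqrt3}2|D_2|$. The sign $+$ gives the
smaller left side. By the concavity of $\varsigma$,
\[
\Re(-e^{i\pi/8}\omega)\ge\tfrac{32}9\tau\sqrt\varsigma\;g_1(\tau),\qquad
g_1(\tau):=\tfrac32\int_0^1\sqrt t\,\cos\big(\tfrac32\tau t+\tfrac\pi8\big)dt .
\]
From $\varsigma\le2\tau\cos(\frac\pi6+\frac\tau2)$ and the inequality of
arithmetic and geometric means,
\begin{gather*}
\tfrac{\sqrt3}2|D_2|=\tfrac{16}9\varsigma^{3/2}|x|
\le\tfrac{32}9\tau\sqrt\varsigma\;g_2(\tau),\\
g_2(\tau):=\tfrac12\big(\cos^2(\tfrac\pi6+\tfrac\tau2)+|y|\big)
=\tfrac{13}{12}+\tfrac14\cos(\tfrac\pi3+\tau)-\tfrac23\sin(\tfrac\pi6+\tau).
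\end{gather*}
On $[0,\pi/4]$ the function $g_1$ is concave and $g_2$ is convex. At the
endpoints,
\[
g_1(0)>0.92>\tfrac78=g_2(0),\qquad g_1(\pi/4)>0.42>0.38>g_2(\pi/4),
\]
where the bound on $g_1(\pi/4)$ follows from $\sin z\ge z-z^3/6$. Hence
$g_1\ge g_2$.

\medskip\noindent\emph{For $\tau\ge\pi/4$ the second alternative holds.}
By \eqref{arc}, the function
\[
\Re(-\omega)=2\log|x+\sqrt{x^2-1}|-2\Re\big(x\sqrt{x^2-1}\big)
\]
increases with $\tau$. At $\tau=\pi/4$ it exceeds $1.06+1.10=2.16$. We have
$|D_2|\le32/27$, and $\Re D_2\ge0$ because
$\arg D_2=\pi+\frac32\tau+\arg x\in[3\pi/2,2\pi]$. For both kinds of $\nu$,
therefore,
\[
\Re(-\phi)>2.16-\tfrac{\sqrt3}2\cdot\tfrac{32}{27}>1.13>\log3 .
\]
This completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{KRS2} T.~Krajewski, V.~Rivasseau and V.~Sazonov, \emph{Constructive
matrix theory for higher order interaction II: Hermitian and real symmetric
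cases}, arXiv:1910.13261.

\bibitem{Riv07} V.~Rivasseau, \emph{Constructive matrix theory}, JHEP 09 (2007)
008.

\bibitem{KRS1} T.~Krajewski, V.~Rivasseau and V.~Sazonov, \emph{Constructive
matrix theory for higher order interaction}, arXiv:1712.05670.

\bibitem{Riv23} V.~Rivasseau, \emph{Loop vertex representation for cumulants,
Part I: bounds on free energy with sources}, arXiv:2305.08399.

\bibitem{GK} R.~Gurau and T.~Krajewski, \emph{Analyticity results for the
cumulants in a random matrix model}, arXiv:1409.1705.

\bibitem{Saz} V.~Sazonov, \emph{Variational loop vertex expansion},
arXiv:2312.00712.

\bibitem{Riv26} V.~Rivasseau, \emph{Variational loop vertex expansion for
cumulants}, arXiv:2606.03856.

\bibitem{David} F.~David, \emph{Phases of the large-$N$ matrix model and
non-perturbative effects in 2d gravity}, Nucl. Phys. B 348 (1991) 507.

\bibitem{BT} M.~Bertola and A.~Tovbis, \emph{Asymptotics of orthogonal
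polynomials with complex varying quartic weight: global structure, critical point
behavior and the first Painlev\'e equation}, Constr. Approx. 41 (2015) 529.

\bibitem{BGM} P.~Bleher, R.~Gharakhloo and K.~T-R McLaughlin, \emph{Phase diagram
and topological expansion in the complex quartic random matrix model},
arXiv:2112.09412.

\bibitem{GKL} A.~Guionnet, K.~Kozlowski and A.~Little, \emph{Asymptotic expansion
of the partition function for $\beta$-ensembles with complex potentials},
arXiv:2411.10610.

\bibitem{CHT} O.~Costin, M.~Huang and S.~Tanveer, \emph{Proof of the Dubrovin
conjecture and analysis of the tritronqu\'ee solutions of $P_I$}, Duke Math. J.
163 (2014) 665.

\bibitem{FIK} A.~S.~Fokas, A.~R.~Its and A.~V.~Kitaev, \emph{The isomonodromy
approach to matrix models in 2D quantum gravity}, Commun. Math. Phys. 147 (1992)
395.

\bibitem{DKMVZ} P.~Deift, T.~Kriecherbauer, K.~T-R McLaughlin, S.~Venakides and
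X.~Zhou, \emph{Uniform asymptotics for polynomials orthogonal with respect to
varying exponential weights and applications to universality questions in random
matrix theory}, Comm. Pure Appl. Math. 52 (1999) 1335.

\bibitem{Zhou} X.~Zhou, \emph{The Riemann--Hilbert problem and inverse
scattering}, SIAM J. Math. Anal. 20 (1989) 966.

\bibitem{Parisi} G.~Parisi, \emph{On complex probabilities}, Phys. Lett. B 131
(1983) 393.

\bibitem{AGS} G.~Aarts, P.~Giudice and E.~Seiler, \emph{Localised distributions
and criteria for correctness in complex Langevin dynamics}, Annals Phys. 337
(2013) 238.

\bibitem{Bon} L.~Bondesson, \emph{A general result on infinite divisibility},
Ann. Probab. 7 (1979) 965.

\bibitem{EM} N.~M.~Ercolani and K.~D.~T-R McLaughlin, \emph{Asymptotics of the
partition function for random matrices via Riemann--Hilbert techniques, and
applications to graphical enumeration}, Int. Math. Res. Not. (2003) 755,
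arXiv:math-ph/0211022.

\bibitem{Erc} N.~M.~Ercolani, \emph{Caustics, counting maps and semi-classical
asymptotics}, Nonlinearity 24 (2011) 481, arXiv:0912.1904.

\bibitem{BIZ} D.~Bessis, C.~Itzykson and J.-B.~Zuber, \emph{Quantum field theory
techniques in graphical enumeration}, Adv. Appl. Math. 1 (1980) 109.

\end{thebibliography}

\end{document}
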